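\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\cL{{\cal L}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\title{Source of the Kerr-Newman Solution as an Exact Half-BPS Bubble of N=2 Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of a supersymmetric source of the Kerr-Newman (KN) solution in ungauged N=2
supergravity, with the back-reaction included. Killing spinors require $|e|=m$. For this charge, and for
every mass and spin, we construct a smooth half-BPS bubble which is flat inside and exactly KN outside.
Its ellipsoidal wall consists of dyonic BPS matter of positive density and contains two layers in which
the scalar field winds in opposite directions. There are no horizons or closed causal curves, and the
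dominant energy condition holds. The construction works for any prepotential with at least one vector
multiplet. We show that this multiplet is indispensable, that a single thin shell is impossible, and that
the size of the bubble is optimal up to a constant factor. For $|a|\ll m$ the KN exterior is also obtained
as a limit of regular, causal bound states of extremal black holes.
\end{abstract}

\maketitle

The search for a source of the Kerr-Newman (KN) field is as old as the solution itself \cite{New}.
Israel \cite{Isr} cut the geometry along the disk spanning the singular ring, and L\'opez \cite{Lop}
replaced the disk by an ellipsoidal shell with a flat interior. Burinskii \cite{Bur} proposed that this
shell is a supersymmetric domain wall (DW), which saturates a Bogomolnyi bound and is accompanied by an
anti-DW on the negative sheet; see also \cite{Bur2}. In that model the Bogomolnyi equations are imposed
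on chiral fields in a flat background. The Einstein equations are not solved inside the wall, and no
Killing spinor of the space-time is obtained. Rotating cores of Kerr-Schild type, for their part, are
known to have difficulties even with the null energy condition; see \cite{WB} for recent examples.

In supergravity the known results point against a supersymmetric source. The KN solution has Killing
spinors only for $|e|=m$ \cite{GH,Tod}. It then belongs to the Israel-Wilson-Perj\'es (IWP) class
\cite{IWP} and has a naked singularity whenever $a\ne0$. Regular IWP black holes are static under the
hypotheses of \cite{HH,CRT}. Bellor\'{\i}n, Meessen and Ort\'{\i}n \cite{BMO} showed that the singular
source of the $|e|=m$ solution breaks supersymmetry, and concluded that this field is caused by
non-supersymmetric sources. On the positive side, BPS dust appears already in \cite{Tod,CRT}, and Denef
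\cite{Den} introduced spherical BPS shells and spinning bound states of mutually non-local charges.
Shells and walls of branes have also been used to cure over-rotating and G\"odel-type solutions in higher
dimensions \cite{Walls}. To our knowledge, none of these constructions has an exact rotating KN exterior.

In this letter we give such a source. We use the known stationary BPS ansatz \cite{BLS,Den,MO}, and the
new step is a global solution of its integrability condition. A rotating KN field forces a nonzero
divergence of the graviphoton phase current somewhere inside the source. We cancel this divergence exactly
by the current of a second field, which is confined to the wall. The flat core, the ellipsoidal boundary
and the wall-antiwall pair proposed in \cite{Bur} thereby obtain counterparts in an exact solution of all
the field equations.

\textbf{Spinning exterior.}
We use signature $(-+++)$ and $G=c=1$. The symbols $\nabla$, $*$ and $|\cdot|$, applied to spatial
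vectors and forms, refer to Euclidean $\mathbb R^3$. The oblate coordinates $r\geq0$, $\xi=\cos\theta$ are
defined by
\be x^1+ix^2=\sqrt\Delta\,\sin\theta\,e^{i\phi},\qquad x^3=r\xi,\qquad
\Delta=r^2+a^2,\qquad \Sigma=r^2+a^2\xi^2 . \ee
On axisymmetric functions
\be \Sigma\nabla^2=\cL\equiv\partial_r\Delta\partial_r+\partial_\xi(1-\xi^2)\partial_\xi . \ee
All the metrics below have the form
\be ds^2=-f^{-1}(dt+\omega)^2+f\,d{\bf x}^2,\qquad f=e^{-2U}. \label{metric}\ee
The KN solution with $e=m>0$ and angular momentum $ma$ has Boyer-Lindquist radius $r+m$. It is given by
\cite{IWP}
\be f=|V_{KN}|^2,\qquad V_{KN}=1+\frac m{r-ia\xi},\qquad
\omega=\frac{ma(2r+m)(1-\xi^2)}{\Sigma}\,d\phi , \label{KN}\ee
with the complex electromagnetic potential $1/\bar V_{KN}$. The function $V_{KN}$ is harmonic for $r>0$.
The case $e=-m$ follows by a duality rotation.

\textbf{Supersymmetric field model.}
We first take N=2 supergravity with $n$ minimally coupled vector multiplets, i.e.\ with a quadratic
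prepotential \cite{FMO}. Electric and magnetic charges combine into vectors
$X=(V,W)\in\mathbb C\oplus\mathbb C^n$, with the Hermitian form
\be (X,X')=\bar VV'-\bar W\cdot W' . \ee
The scalars $z$, $|z|<1$, define up to a phase the unit vector $N=(1,z)/\sqrt{1-|z|^2}$. Let $\perp$
denote projection orthogonal to $N$, and set
\be \cD N=(\partial N)^\perp,\qquad S=2N(N,\cdot)-1,\qquad (X,X')_+=(X,SX') . \ee
The last form is positive definite. The field strengths and their duals form a $\mathbb C^{1+n}$-valued
two-form $\cF$, with frame components $\cF_{i0}=E_i$ and $\cF_{ij}=\epsilon_{ijk}B_k$.

The matter is a dust of BPS particles, each of which has mass equal to the modulus of its central charge
\cite{Den}. If $u$ is the velocity and $\hat\rho\in\mathbb C^{1+n}$ is the proper charge density, the
mass density is $\sigma=|(N,\hat\rho)|$. The charge vector may differ from one particle to another. The
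field equations are
\be B=iSE,\qquad d\cF=4\pi i\,\hat\rho\;\iota_u{\rm vol}_4 , \label{Max}\ee
\be R_{\mu\nu}=2\re(\cD_\mu N,\cD_\nu N)_++\re(\cF_{\mu\lambda},\cF_\nu{}^\lambda)_+
+8\pi\sigma\left(u_\mu u_\nu+\tfrac12g_{\mu\nu}\right), \label{Ein}\ee
\be \left[\cD^\mu\cD_\mu N+\tfrac12\cF_{\mu\nu}(\cF^{\mu\nu},N)
+4\pi\hat\rho\,(\hat\rho,N)/\sigma\right]^\perp=0 . \label{Sca}\ee
The last two follow from the duality-symmetric Lagrangian
${\cal R}-2(\cD_\mu N,\cD^\mu N)_+-\frac12(\cF_{\mu\nu},\cF^{\mu\nu})_+-16\pi\sigma$, with $B=iSE$ imposed
after variation. For $n=0$ and $\cF=F-i\,{}^\star\!F$ this is Einstein-Maxwell theory with charged dust.

We shall prove the following statements.

\textbf{(A)}: Take any ungauged N=2 supergravity with $n\geq1$ vector multiplets, and any regular point
$z_0$ of its moduli space. There is a constant $C_0$, independent of $m$ and $a$, with the following
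property. For all $m>0$, all $a$, and all $R>0$ with $R\geq C_0|a|$, there is a smooth stationary
axisymmetric solution on $\mathbb R^4$ with four real Killing spinors, consisting of three zones:

\textbf{(I)} the core $r\leq R$, which is flat and empty, with $\cF=0$ and $z=z_0$;

\textbf{(II)} the exterior $r\geq2R$, which is exactly the KN solution (\ref{KN}), with $z=z_0$;

\textbf{(III)} the wall $R<r<2R$, filled with BPS dust of positive density and bounded charge-to-mass
ratio.

\noindent The space-time is globally hyperbolic and geodesically complete, has no horizon or ergoregion,
and obeys the dominant energy condition.

\textbf{(B)}: A supersymmetric source of the KN field requires $|e|=m$. For $a\neq0$, a regular source of
the form (\ref{metric}) on $\mathbb R\times\mathbb R^3$ must have non-constant scalars, so that $n\geq1$.
It cannot be a single thin shell, and it cannot lie inside the ball $|{\bf x}|<|a|$.

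\textbf{(C)}: In the minimally coupled model with $n=1$, let $|a|/m+|a|/R$ be below a universal constant.
Then zones (I) and (II) are smooth limits of source-free BPS solutions made of finitely many regular
extremal black holes, with no closed causal curves outside their horizons.

\textbf{Bogomolnyi equations.}
Let $X=(V,W)$ be a smooth function on $\mathbb R^3$ with $(X,X)>0$, and put $j=\im(X,\nabla X)$. The BPS
ansatz \cite{BLS,Den,MO} is the metric (\ref{metric}) with
\be f=(X,X),\qquad N=e^UX,\qquad \nabla\times\omega=-2j,\qquad
\cF=d\left[e^{2U}X(dt+\omega)\right]-i*dX . \label{BPS}\ee
In particular $z=W/V$. For $X=(V_{KN},0)$ it gives the KN solution. Every configuration (\ref{BPS}) has
four real Killing spinors, whether or not $X$ is harmonic, and every configuration in the timelike
supersymmetric class is locally of this form (Sec.~4 of \cite{MO}).

Define $\rho=-\nabla^2X/4\pi$. We claim that (\ref{BPS}) solves (\ref{Max})--(\ref{Sca}), with the dust
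moving along $\partial_t$ and $\hat\rho=e^{3U}\rho$, provided that
\be \im(X,\nabla^2X)=0,\qquad (X,\rho)>0\quad{\rm wherever}\ \rho\neq0 . \label{cond}\ee
The first condition is $\nabla\cdot j=0$, the integrability condition for $\omega$ \cite{Den}. The second
says that the central charge of each particle has the phase of the unbroken supersymmetry, and it gives
$\sigma=(N,\hat\rho)=e^{4U}(X,\rho)$. Since the sources are essential here, we verify the claim directly.

Write $\nabla N=ivN+\Pi$, where $v=e^{2U}j$ and $\Pi=\cD N$. In the frame $e^U(dt+\omega)$,
$e^{-U}dx^i$, Eq.~(\ref{BPS}) gives
\be E=\nabla(e^UN)=e^U\left[(\nabla U+iv)N+\Pi\right],\qquad
B=ie^U\left[(\nabla U+iv)N-\Pi\right]=iSE . \label{EB}\ee
Also $d\cF=-i\nabla^2X\,d^3x$, so (\ref{Max}) holds. Next apply $\nabla^2$ to $X=e^{-U}N$, using
$(N,\nabla\cdot\Pi)=|\Pi|_+^2$ and $\cD\cdot\Pi=(\nabla\cdot\Pi)^\perp-iv\cdot\Pi$. The components of
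$\nabla^2X=-4\pi\rho$ along $N$ and orthogonal to $N$ are
\be \nabla^2U+|v|^2-|\nabla U|^2-|\Pi|_+^2=4\pi e^{-2U}\sigma,\qquad
\cD\cdot\Pi+2(iv-\nabla U)\cdot\Pi=-4\pi e^{-2U}\hat\rho^\perp . \label{proj}\ee
The Ricci tensor of (\ref{metric}), with $\nabla\times\omega=-2e^{-2U}v$, has the frame components
\be R_{00}=e^{2U}(\nabla^2U+2|v|^2),\qquad R_{0i}=[\nabla\times(e^{2U}v)]_i,\qquad
R_{ij}-\delta_{ij}R_{00}=-2e^{2U}(\partial_iU\partial_jU+v_iv_j). \ee
The same three components of the vector-field term in (\ref{Ein}) are
\be |E|_+^2,\qquad \epsilon_{ikl}\im(E_k,E_l),\qquad -2\re(E_i,E_j)_+ . \ee
Thus the $00$ equation is the first of (\ref{proj}). The $0i$ equation is the curl of the identity
$e^{2U}v=\im(e^UN,\nabla(e^UN))$. In the remaining equation the $\Pi$ terms of the vectors and of the
scalars cancel, and it holds by (\ref{EB}).

For the scalars, $\cD^\mu\cD_\mu N=e^{2U}\cD\cdot\Pi$, and (\ref{EB}) gives
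$[\cF_{\mu\nu}(\cF^{\mu\nu},N)]^\perp=4e^{2U}(iv-\nabla U)\cdot\Pi$. Hence (\ref{Sca}) is the second of
(\ref{proj}). Finally, $\re(\hat\rho,E)=e^U[\sigma\nabla U+\re(\hat\rho,\Pi)]$. This says that the Lorentz
force on the dust balances the gravitational and scalar forces, and completes the verification.

\textbf{Wall-antiwall bubble.}
We now solve (\ref{cond}) with one nonzero component of $W$, with $X$ constant in the core and
$X=(V_{KN},0)$ in the exterior. By scaling and reflection we take $R=1$ and $0\leq a\leq a_0$, where
$a_0=1/C_0$ will be chosen small. In this section the positive constants $c$, $C$, and those implicit in
$O(\cdot)$, are \emph{independent of $m$ and $a$}.

Fix a smooth function $b(r)$ which is positive on $(1,2)$, vanishes elsewhere, and has $\int b\,dr=1$. Put
\be \psi_0(r)=\int_r^\infty\frac{ds}{s^2+a^2}\int_0^sb(s')\,ds',\qquad V_0=1+m\psi_0,\qquad
q=\frac{mb}{V_0} . \ee
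Then $(\cL+q)V_0=0$, and $V_0$ is constant for $r\leq1$. On $[0,2]$ we have $c(1+m)\leq V_0\leq1+m$. Thus
$q$ and each of its derivatives are bounded uniformly in $m$.

For $r\geq2$, Rodrigues' formula gives the Legendre expansion
\be \frac1{r-ia\xi}=\sum_{l\geq0}(ia)^l\psi_l(r)P_l(\xi),\qquad
\psi_l=\frac{2l+1}{2^{l+1}}\int_{-1}^1\frac{(1-\xi^2)^l\,d\xi}{(r-ia\xi)^{l+1}} , \ee
whose $l=0$ term agrees with $\psi_0$ above. The functions $\psi_l$ are real, satisfy
$(\Delta\psi_l')'=l(l+1)\psi_l$, and obey $|\psi_l(2)|,|\psi_l'(2)|\leq1$. For $l\geq1$ continue them
inwards by the equation
\be (\Delta y_l')'+[q-l(l+1)]\,y_l=0,\qquad y_l=\psi_l\quad{\rm for}\ r\geq2 . \label{yl}\ee
Gronwall's inequality for the pair $(y_l,\Delta y_l'/(l+1))$ gives $|y_l^{(k)}|\leq C_k(l+1)^ke^{Cl}$ on
$[1,2]$. The derivatives of $P_l$ on $[-1,1]$ grow only polynomially in $l$. Therefore, for small $a_0$,
\be Y=\sum_{l\geq2}(ia)^ly_l(r)P_l(\xi) \ee
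converges on the wall, is $O(a^2)$ together with each of its derivatives, and satisfies $(\cL+q)Y=0$.

The dipole function $y_1$ is positive. Indeed, $w=y_1/V_0$ obeys $(\Delta V_0^2w')'=2V_0^2w$. It is
positive at large $r$, and $\Delta V_0^2w'\to0$ at infinity. So $w'<0$ as long as $w>0$, and $w$ has no
zero. Since $V_0$ is non-increasing, we get $c\leq\psi_1(2)\leq y_1\leq C$ on $[1,2]$.

Select two layers inside the wall, $I_-=[1.2,1.4]$ and $I_+=[1.6,1.8]$. Fix smooth functions
$\beta_\pm(r)$, positive in the interior of $I_\pm$ and zero elsewhere, with $\int\beta_\pm^2dr=1$. Fix also
a smooth step $\chi(r)$ from $0$ to $1$, with $\chi'$ supported in the interior of $I_+$. A second step
$\chi_1$ is defined by
\be K\Delta y_1^2\chi_1'=\int_1^r(\beta_-^2-\beta_+^2)\,ds,\qquad \chi_1(1)=0,\qquad \chi_1(2)=1 .
\label{chi1}\ee
The right-hand side is non-negative and supported in $[1.2,1.8]$. The last condition fixes the constant
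$K$, and $c\leq K\leq C$. The first component of $X$ is
\be V=V_0+m\left(ia\,\chi_1y_1\xi+\chi Y\right). \label{V}\ee
It is constant for $r\leq1$ and equals $V_{KN}$ for $r\geq2$. On the wall $V=V_0+O(ma)$, and
$\bar V(r,\xi)=V(r,-\xi)$. From (\ref{yl}) and (\ref{chi1}),
\be (\cL+q)V=\frac{ima\,\xi}{Ky_1}(\beta_-^2-\beta_+^2)+ma^2G,\qquad
a^2G=(\Delta\chi')'Y+2\Delta\chi'\partial_rY . \label{LV}\ee
The function $G$ has bounded derivatives and is supported where $\beta_+\geq c$.

The function $\im(\bar VG)$ is odd in $\xi$, so its quotient by $\xi$ is smooth. Since $q$ is real,
(\ref{LV}) gives
\be \im(\bar V\cL V)=m(1+m)a\,\xi\,(\beta_-^2h_--\beta_+^2h_+), \label{defect}\ee
where
\be h_-=\frac{\re V}{(1+m)Ky_1},\qquad h_+=h_--\frac{a\,\im(\bar VG)}{(1+m)\,\xi\,\beta_+^2} . \ee
The last fraction is extended by zero outside the support of $G$. For small $a_0$ the functions $h_\pm$ are
smooth, even in $\xi$, and lie between two positive constants, with bounded derivatives.

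Expression (\ref{defect}) is the divergence which has to be cancelled. It has one sign in each hemisphere
of each layer, and this lets us cancel it by a current of Clebsch form, $A^2\nabla\varphi$. Define
\be p_\pm(r,\xi)=\frac1{1-\xi^2}\int_\xi^1\xi'h_\pm(r,\xi')\,d\xi' . \ee
These functions are even in $\xi$. For $\xi\geq0$ they are weighted averages of $h_\pm/2$, and the
substitution $\xi'=\xi+s(1-\xi)$ shows that they are smooth at the pole. Thus $c\leq p_\pm\leq C$, with
bounded derivatives. The second component of $X$ is
\be W=\sqrt{m(1+m)a}\,\left(\beta_+\sqrt{p_+}\,e^{i\xi}+\beta_-\sqrt{p_-}\,e^{-i\xi}\right). \label{W}\ee
It is smooth on $\mathbb R^3$. The two terms have disjoint supports and phases independent of $r$, so
\be \im(\bar W\cL W)=m(1+m)a\sum_\pm\pm\beta_\pm^2\,\partial_\xi\left[(1-\xi^2)p_\pm\right]
=m(1+m)a\,\xi\,(\beta_-^2h_--\beta_+^2h_+). \ee
This equals (\ref{defect}). Hence the first condition in (\ref{cond}) holds \emph{exactly}.

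For the second condition, note that $b\geq c$ on $I_\pm$, where $W$ and $(\cL+q)V$ are supported. With
$\rho=(\rho_V,\rho_W)$, Eqs.~(\ref{LV}) and (\ref{W}) give
\be 4\pi\Sigma\rho_V=mb\,[1+O(a)],\qquad |\rho_W|\leq Cb\sqrt{m(1+m)a},\qquad
|W|\leq C\sqrt{m(1+m)a} . \label{est}\ee
Consequently, on the wall,
\be 4\pi\Sigma\,(X,\rho)=mbV_0\,[1+O(a)],\qquad f=V_0^2\,[1+O(a)] . \label{pos}\ee
The left-hand sides are real, and both are positive for small $a_0$. Off the wall $\rho=0$ and $f\geq1$.
Thus (\ref{cond}) holds everywhere. By (\ref{est}) and (\ref{pos}) the ratio $|\hat\rho|_+/\sigma$ of charge
to mass is bounded, including at the edges of the wall.

It remains to find $\omega$ and to check causality. The radial current $j_r=\im(\bar V\partial_rV)$ is odd
in $\xi$. Put
\be \omega=-2\Delta\left(\int_\xi^1j_r\,d\xi'\right)d\phi . \label{om}\ee
The integral vanishes at both poles, so $\omega$ is a smooth multiple of $x^1dx^2-x^2dx^1$ and there is no
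Misner string. The equation $\nabla\times\omega=-2j$ follows from
$\partial_r(\Delta j_r)+\partial_\xi[(1-\xi^2)j_\xi]=0$. In the core $\omega=0$ and $X$ is constant, so the
core is flat and field-free. In the exterior $j_r=-ma\xi(2r+m)/\Sigma^2$, and (\ref{om}) reproduces
(\ref{KN}).

On the wall $j_r=O(m(1+m)a)$, whence $|\omega|\leq Caf$. In the exterior
$m(2r+m)\leq(r+m)^2$ gives $|\omega|\leq af/2$. So, for small $a_0$,
\be |\omega|\leq f/2\quad{\rm everywhere}. \label{causal}\ee
It follows that $g^{tt}=-f+|\omega|^2/f<0$, and that causal curves obey $|dt|\geq\frac12f|d{\bf x}|$. Since
$f$ is bounded above and away from zero, the slices $t={\rm const}$ are Cauchy surfaces. Curves with
$dt=2f|d{\bf x}|$ are timelike and reach infinity from every point, so there is no horizon. There is no
ergoregion, because $g_{tt}=-1/f$.

Along a geodesic, $(\dot t+\omega\cdot\dot{\bf x})/f$ and the norm of the tangent vector are conserved.
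They bound $\dot{\bf x}$ and $\dot t$, so all geodesics are complete. The scalars and vectors have positive
kinetic terms and $\sigma\geq0$, so the dominant energy condition holds. This proves (A) for the minimally
coupled models, with $z_0=0$.

\textbf{General prepotential.}
Let $H$ be a real charge vector and $Z(H;z)$ its central charge. The symplectic product satisfies, at every
$z$, the identity (Eq.~(2.17) of \cite{Den})
\be \langle H,H'\rangle=2\,\im\left[\bar Z(H)Z(H')-g^{a\bar b}\bar D_{\bar b}\bar Z(H)D_aZ(H')\right].
\label{symp}\ee
Identify $H$ linearly with $X=(V,W)$ by $V=Z(H;z_0)$ and $W=DZ(H;z_0)$, the latter taken in a unitary
frame. Then $\langle H,H'\rangle=2\,\im(X,X')$. The general BPS ansatz \cite{Den,BD} determines the scalars
$z_*(H)$, the metric function and the rotation from
\be D_aZ(H;z_*)=0,\qquad f=|Z(H;z_*)|^2,\qquad *d\omega=\langle dH,H\rangle . \ee
We use the same functions (\ref{V}) and (\ref{W}). The integrability condition and the form $\omega$ are
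then unchanged.

For smooth $H$, the Killing spinor identities (Eqs.~(2.15)--(2.17) and (3.7) of \cite{BMO}) give the
sources of this ansatz. The current is $\rho=-\nabla^2H/4\pi$, directed along $\partial_t$. The only stress
component is the energy density, which is proportional to $\bar Z(H)Z(\rho)$. The source of the scalars is
proportional to $\bar Z(H)D_aZ(\rho)$. The coefficients in these identities do not depend on the
prepotential, so they are the ones verified above. The sources are therefore those of BPS dust with
$\sigma=e^{4U}\bar Z(H;z_*)Z(\rho;z_*)$, provided that this quantity is positive. It is real by
(\ref{symp}), since $\langle H,\rho\rangle=0$.

At $W=0$ and $z=z_0$, special geometry gives $\bar D_{\bar b}D_aZ=g_{a\bar b}V$ and $D_bD_aZ=0$. By the
implicit function theorem and homogeneity, $z_*$ exists and is smooth for small $|W/V|$, with
$z_*-z_0=O(|W/V|)=O(\sqrt a)$. Taylor expansion at $z_0$ then gives
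\be f=|V|^2+O(|W|^2),\qquad
\bar Z(H;z_*)Z(\rho;z_*)=\bar V\rho_V+O\left(|W||\rho_W|+|W|^2|\rho_V|/|V|\right), \ee
where the constants now depend on the theory and on $z_0$. By (\ref{est}) the last error is
$O(m(1+m)ab)$. So (\ref{pos}) and (\ref{causal}) remain true for small $a_0$, and (A) follows in general.

\textbf{Restrictions on the source.}
In a KN exterior the scalars are constant. There is no covariantly constant null vector, so a Killing
spinor must belong to the timelike class. The gaugino equation then removes the matter vector fields
\cite{MO}. What remains is a supersymmetric Einstein-Maxwell solution, which requires $|e|=m$
\cite{GH,Tod}.

Now let $a\neq0$. By a regular source we mean a BPS configuration on $\mathbb R\times\mathbb R^3$ with $X$
locally Lipschitz, $f>0$, $\nabla\cdot j=0$ in the weak sense, and $X=(V_{KN},0)$ outside a compact set.
Thin shells are thus allowed.

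Suppose that $W\equiv0$, as is the case if the scalars are constant. We argue in the manner of
\cite{HH,CRT}. Since $f=|V|^2>0$, we can write $V=|V|e^{i\alpha}$ on all of $\mathbb R^3$, with
$\alpha=O(r^{-2})$ and $\nabla\alpha=O(r^{-3})$ at infinity. Multiplying
$\nabla\cdot(|V|^2\nabla\alpha)=0$ by $\alpha$ and integrating gives
\be \int|V|^2|\nabla\alpha|^2d^3x=0 . \ee
This contradicts $\im V_{KN}=ma\xi/\Sigma\not\equiv0$. Hence the scalars must vary, and $n\geq1$.

Suppose next that $X$ is harmonic off a single closed surface, as for a shell of L\'opez type. Then $W$
vanishes outside the surface by analyticity, on it by continuity, and inside it by the maximum principle.
This is the case just excluded.

Finally, in the equatorial plane $V_{KN}=1+m/\sqrt{|{\bf x}|^2-a^2}$. It has no harmonic continuation
through $|{\bf x}|=|a|$, so the source must extend at least this far. This proves (B). Our bubble with
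$R=C_0|a|$ lies within $|{\bf x}|\leq|a|\sqrt{4C_0^2+1}$, and so has the optimal size up to a constant
factor.

\textbf{Black-hole constituents.}
We return to the minimally coupled model with $n=1$ and $R=1$, and put $e_0=(1,0)$. By (\ref{est}), $\rho$
takes values in the convex cone
\be |\Gamma-s\,e_0|\leq\delta s,\qquad s=\re\Gamma_V,\qquad \delta=C\sqrt{a+a/m} , \ee
where the norm is the Euclidean one on $\mathbb C^2$. Assume $\delta\leq1/10$. Any two vectors of this cone
satisfy $\re(\Gamma,\Gamma')\geq ss'/2$, and this remains true after small rotations of their phases. Note
also that $X=e_0+\int\rho({\bf y})\,d^3y/|{\bf x}-{\bf y}|$.

Divide space into cubes $Q_i$ of side $\lambda$ with centres ${\bf x}_i$, and keep the cubes that carry
charge. Below $m$ and $a$ are fixed, constants may depend on them, and $o(1)$ refers to $\lambda\to0$. Let
$\Gamma_i=\int_{Q_i}\rho$, so that $0<s_i\leq C\lambda^3$. With $r_i=|{\bf x}-{\bf x}_i|$, set
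\be X_\lambda=e_0+\sum_i\frac{\Gamma_i'}{r_i},\qquad \Gamma_i'=e^{i\vartheta_i}\Gamma_i , \ee
and let $X_i$ be this sum without its $i$-th term. The function $X_\lambda$ defines a multi-centre
solution if Denef's equations \cite{Den,BD} hold:
\be F_i(\vartheta)\equiv\im\left(X_i({\bf x}_i),\Gamma_i'\right)=0 . \label{bubble}\ee

The kernels $|{\bf x}|^{-1}$ and $|{\bf x}|^{-2}$ are locally integrable, so their Riemann sums converge
uniformly once the term from the cube containing ${\bf x}$ is omitted. Thus, if
$\max|\vartheta_i|=o(1)$, the difference $X_i-X$ and its gradient are $o(1)$ on $Q_i$, uniformly in $i$.
Together with $\im(X,\rho)=0$ this gives $|F_i(0)|\leq o(1)\,s_i$. Direct differentiation gives
\be dF_i=\re(e_0,\Gamma_i')\,d\vartheta_i+\sum_{k\neq i}
\frac{\re(\Gamma_k',\Gamma_i')}{|{\bf x}_i-{\bf x}_k|}\,(d\vartheta_i-d\vartheta_k). \ee
On a small box $\max|\vartheta_k|\leq\tau$ all these coefficients are positive, and the first is at least
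$s_i/2$. Integrating along a ray from the origin to the face $\vartheta_i=\pm\tau$, we find
$\pm[F_i-F_i(0)]\geq\tau s_i/2$ on that face. The Poincar\'e-Miranda theorem \cite{Mir} states that a
continuous map of a box has a zero if its $i$-th component has opposite signs on the two $i$-th faces, for
each $i$. It therefore gives an exact solution of (\ref{bubble}) with $\tau=o(1)$.

The values of $X_\lambda$ lie in a slightly wider cone, so $f_\lambda=(X_\lambda,X_\lambda)>0$ and $|z|<1$
everywhere. Each centre is an extremal black hole of area $4\pi(\Gamma_i,\Gamma_i)>0$ \cite{BD}.

For causality, note that (\ref{bubble}) gives $\im(X_i({\bf x}),\Gamma_i')=O(s_ir_i)$ on $Q_i$. This
removes the $r_i^{-2}$ singularity of the current $j_\lambda$, and leaves
\be |j_\lambda-j|\leq o(1)+Cs_i/r_i\quad{\rm on}\ Q_i,\qquad
|j_\lambda-j|\leq o(1)(1+|{\bf x}|)^{-2}\quad{\rm elsewhere}. \ee
In particular $\nabla\cdot j_\lambda=0$ also at the centres. We define $\omega_\lambda$ by the Biot-Savart
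integral of $-2j_\lambda$. The form (\ref{om}) is divergence-free and decays, so it is given by the same
integral of $-2j$.

The kernel is $O(|{\bf x}-{\bf y}|^{-2})$. The singular terms from the cubes not containing ${\bf x}$
contribute $O(\lambda^2)$ in total. The one from the cube $Q_i$ containing ${\bf x}$ contributes at most
$Cs_i[1+\log(\lambda/r_i)]\leq C\lambda s_i/r_i$. Hence on $Q_i$
\be |\omega_\lambda-\omega|\leq o(1)+C\lambda s_i/r_i,\qquad f_\lambda\geq f-o(1)+cs_i/r_i , \ee
and the same bounds without the last terms hold off the cubes. By (\ref{causal}),
$|\omega_\lambda|<f_\lambda$ for small $\lambda$. Thus $t$ is a time function outside the horizons.

On compact sets away from the wall, $X_\lambda\to X$ with all derivatives. The same holds for
$\omega_\lambda\to\omega$, by the uniform bound above and elliptic regularity. This proves (C).

\textbf{Conclusion.}
Within the stated class, the KN field with $m>0$ and $a\neq0$ has a regular supersymmetric source if and
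only if $|e|=m$ and the theory contains a vector multiplet. The source is a bubble with a flat core. It
saturates the BPS bound and has the exact KN multipoles, including the gyromagnetic ratio $g=2$ \cite{Car},
for an arbitrary ratio $|a|/m$. The result of \cite{BMO} on the singular source is unaffected, but it does
not extend to the exterior field, which can be produced by matter that is supersymmetric everywhere.

The two layers in (\ref{W}), with windings $e^{\pm i\xi}$, play the role of the wall and antiwall of
\cite{Bur}. They differ from that picture in two ways. They are made of BPS particles and are not kinks of
a superpotential. They also both lie on the physical sheet and carry positive energy, so no cancellation of
mass is involved.

Several questions remain open. We have not computed the best constant $C_0$ or studied dynamical stability.
The charges are treated as continuous, so the spin is not quantized, and we have not examined which of the
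required charge vectors occur in a given string vacuum. Finally, the electron has $|e|\gg m$. By (B), no
source of its KN field can preserve a supersymmetry of this theory.

\end{document}
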